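\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Scal}{\mathcal S}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Disjointness Graphs of Segments with Cubic Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik proved in 1994 that a finite family of segments in the plane with no $k+1$ pairwise disjoint members can be split into $k^4$ classes of pairwise intersecting segments. This order is known to be tight for $x$-monotone curves. For straight segments, and even for convex sets, the known lower bounds were subquadratic. We construct families of segments that need $\binom{k+2}{3}$ classes.

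For segments with one endpoint on a common line and lying on one side of it, we solve the problem exactly: the answer is $\binom{k+1}{2}$ for every $k$. For rays the answer is $\Theta(k^2)$. All lower bounds hold already for the ratio between the size of the family and the size of its largest pairwise intersecting subfamily. The constructions adapt the packages with ports that Ajwani, Gajjala, Raman and Ray used to disprove Wegner's conjecture. For general segments, a gap of a factor $O(k)$ remains.
\end{abstract}

\section{Introduction}
For a finite family $\Scal$ of segments in the plane, let $\nu(\Scal)$ be the largest number of pairwise disjoint members. Call a subfamily \emph{intersecting} if every two of its members meet. Let $\kappa(\Scal)$ be the largest size of an intersecting subfamily, and let $\theta(\Scal)$ be the least number of intersecting subfamilies that partition $\Scal$. Then $\nu$, $\kappa$ and $\theta$ are the clique number, the independence number and the chromatic number of the \emph{disjointness graph} of $\Scal$, in which two segments are adjacent when they are disjoint. Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT} covered the edges of this graph by four partial orders, and so obtained
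\begin{equation}\label{eq:lmpt}
  \frac{|\Scal|}{\kappa(\Scal)}\le\theta(\Scal)\le\nu(\Scal)^4 .
\end{equation}
Their argument applies to all planar convex sets. For axis-parallel rectangles, $\theta$ is the piercing number. For segments, the piercing number is unbounded already when $\nu=1$, and $\theta$ is its natural replacement. The problem we study is how much of the exponent in~\eqref{eq:lmpt} is needed, that is, the growth of
\[
  f(k)=\max\{\theta(\Scal):\Scal\text{ is a finite family of segments with }\nu(\Scal)\le k\}.
\]

By~\eqref{eq:lmpt}, among any $n$ segments there are $n^{1/5}$ that are pairwise disjoint or pairwise intersecting. Lower bounds on $f$ have come from constructions for this Ramsey problem. Larman et al.~\cite{LMPT} gave $n$ segments with no such subfamily larger than $n^{0.431}$. K\'arolyi, Pach and T\'oth~\cite{KPT} lowered the exponent to $0.421$, and Kyn\v{c}l~\cite{Kyncl} lowered it to $\log 8/\log 169<0.406$. Kyn\v{c}l's families give $f(k)=\Omega(k^{1.46})$. All three constructions repeatedly substitute small arrangements into one another. An unbalanced choice of arrangements gives a somewhat larger exponent for $f$, but to our knowledge no quadratic lower bound was known, either for segments or for convex sets.

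Much more is known for curves. Call an $x$-monotone curve \emph{grounded} if its left endpoint lies on the $y$-axis. Pach and Tomon~\cite{PachTomon} proved that the largest value of $\theta$ subject to $\nu\le k$ is exactly $\binom{k+1}{2}$ for grounded $x$-monotone curves, and exactly $\frac{k+1}{2}\binom{k+2}{3}$ for $x$-monotone curves that meet the $y$-axis. Their lower bounds start from random graphs, which are then represented by curves. They do not produce straight segments. Pach, Tardos and T\'oth~\cite{PTT} extended the bound $\theta=O(\nu^4)$ to segments in higher dimensions, and showed that no bound in terms of $\nu$ holds for arbitrary curves in the plane.

Our tool comes from a different question. Ajwani, Gajjala, Raman and Ray~\cite{AGRR} recently disproved Wegner's conjecture on piercing rectangles by means of \emph{packages}. These are gadgets with distinguished regions, called ports, such that an independent set inside the gadget is no larger than the number of ports it uses. Packages are placed so that each port is contested by two of them, and an independent set can grant it to only one. The number of rectangles then adds up over the packages, while the independence number is bounded by the number of contested places.

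\subsection{Our contribution}

Our main result is that the exponent in~\eqref{eq:lmpt} cannot be lowered below $3$.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
For every integer $k\ge1$ and every $\eps>0$, there is a family $\Scal$ of segments, all crossing the $y$-axis, such that
\[
  \nu(\Scal)\le k
  \qquad\text{and}\qquad
  \frac{|\Scal|}{\kappa(\Scal)}\ge\binom{k+2}{3}-\eps .
\]
Consequently, $f(k)\ge\binom{k+2}{3}$.
\end{restatable}

Segments are convex, so the same lower bound holds for convex sets. For segments that meet a common line, it is within a factor $(k+1)/2$ of the upper bound of Pach and Tomon. We do not close this gap. Our families are very large compared with $k$, so they also do not improve Kyn\v{c}l's bound for the symmetric Ramsey problem.

In the grounded case we obtain the exact answer: straight segments are as hard to partition as arbitrary $x$-monotone curves.

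\begin{restatable}[Grounded segments and rays]{theorem}{groundedTheorem}\label{thm:grounded}
Let $k\ge1$. Over all finite families of grounded segments with $\nu\le k$, the maximum of $\theta$ and the supremum of $|\Scal|/\kappa(\Scal)$ are both equal to $\binom{k+1}{2}$. Over all finite families of rays with $\nu\le k$, the maximum of $\theta$ lies between $\binom{k+1}{2}$ and $k(k+1)$.
\end{restatable}

We use the package inequality of~\cite{AGRR} in the disjointness graph. A port is now a line, and a segment uses the port when it \emph{misses} the line. The competitor for a port is a long, thin copy of an entire previously built family. This costs only one unit of $\nu$, so the composition can be repeated $k$ times. The main work is to build a package of quadratic weight from straight segments. The left endpoints create the disjoint pairs inside the package, and the right endpoints decide which ports are used.

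Three further ideas are borrowed. Inserting copies of a family into the probes of another is the recursion of Pawlik et al.~\cite{Pawlik}, and Walczak~\cite{Walczak} bounded the weight of an independent set by the number of probes it meets. The rounds in our package are modeled on Szemer\'edi's strategy that forces $\binom{k+1}{2}$ chains in on-line chain partitioning (see~\cite{Survey}). Unfolding an on-line strategy into a graph on a tree is the method of Krawczyk and Walczak~\cite{KW}. The proofs below are self-contained.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} introduces weights and packages. Section~\ref{sec:quadratic} shows the method on a simple package, which already gives a quadratic bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cubic}, and Theorem~\ref{thm:grounded} in Section~\ref{sec:grounded}. Section~\ref{sec:conclusion} collects the remaining questions.

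\section{Preliminaries}\label{sec:prelim}

Segments and rays are closed. Two segments, rays or lines \emph{cross} if they are not parallel and have a common point that is an endpoint of neither. A finite family of segments is \emph{standard} if every member has its endpoints strictly on opposite sides of the $y$-axis, and every two members either cross or are disjoint. Small perturbations of the endpoints keep a family standard and do not change its disjointness graph.

It is convenient to give the segments weights. All weights are positive rationals, and $w(I)$ is the total weight of a subfamily $I$. For a weighted family $\Scal$, let $\kappa_w(\Scal)$ be the largest weight of an intersecting subfamily. The weights can be removed at the end.

\begin{lemma}\label{lem:unweight}
For every nonempty weighted standard family $\Scal$, there is an unweighted standard family $\Scal'$ with $\nu(\Scal')=\nu(\Scal)$ and $|\Scal'|/\kappa(\Scal')=w(\Scal)/\kappa_w(\Scal)$. Each member of $\Scal'$ is arbitrarily close to a member of $\Scal$ and has the same $x$-range as that member.
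\end{lemma}

\begin{proof}
Let $Q$ be a common denominator of the weights. Replace each $S\in\Scal$ by $Qw(S)$ segments that have the same $x$-range as $S$, meet the $y$-axis at the same point as $S$, and have distinct slopes very close to that of $S$. Copies of one segment cross each other. Copies of two different segments are disjoint if the originals are, and cross otherwise. Hence $\nu$ is unchanged, $|\Scal'|=Qw(\Scal)$ and $\kappa(\Scal')=Q\kappa_w(\Scal)$.
\end{proof}

The following definition is our version of the packages of~\cite{AGRR}.

\begin{definition}[Packages]\label{def:package}
A \emph{$(k,W,\eps)$-package} consists of a weighted standard family $\Scal$ with $w(\Scal)\ge W$, a finite set $\Pi$ of lines called \emph{ports}, and a probability distribution $\mu$ on $\Pi$ with positive rational values. A segment \emph{uses} a port if it is disjoint from it. For $I\subseteq\Scal$, let $\sigma(I)$ be the set of ports used by at least one member of $I$. We require the following.
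\begin{enumerate}[label=\textup{(P\arabic*)},start=0]
\item No port is vertical, no two ports are parallel, and no port contains an endpoint of a member of $\Scal$.
\item $\nu(\Scal)\le k$.
\item The segments that use any one port form an intersecting subfamily.
\item Every intersecting subfamily $I\subseteq\Scal$ satisfies $w(I)\le\mu(\sigma(I))+\eps$.
\end{enumerate}
\end{definition}

\noindent
By (P0), a segment crosses every port that it does not use.

\section{A quadratic bound}\label{sec:quadratic}

This section illustrates the method and is not needed for the later proofs. Fix $k$ and a large integer $s$. For $a\in[k]$ and $i\in[s]$, let $S_{a,i}$ be the segment with endpoints
\[
  \Bigl(-1,\ a-\frac{i}{2s}\Bigr)
  \qquad\text{and}\qquad
  \Bigl(1+\zeta i^2,\ i-\frac{a}{8ks}\Bigr),
\]
where $\zeta>0$ is very small. Give each segment weight $1/s$, so that the total weight is $k$. Comparing the heights of the endpoints shows that $S_{a,i}$ and $S_{b,j}$ are disjoint if $(a-b)(i-j)>0$, and that distinct segments cross otherwise. In particular, $\nu\le k$.

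The right endpoints form $s$ clusters along a parabola, and each cluster can be cut off by a line. For $j\in[s]$, let $L_j$ be the line $x=1+\zeta(2jy-j^2+\tfrac12)$, and let $\mu(L_j)=1/s$. All left endpoints lie to the left of $L_j$. The horizontal offset of the right endpoint of $S_{a,i}$ from $L_j$ is
\[
  \zeta\Bigl((i-j)^2-\frac12+\frac{ja}{4ks}\Bigr),
\]
which is negative if $i=j$ and positive otherwise. Thus $S_{a,i}$ uses the port $L_i$ and no other, and (P0)--(P2) hold.

To check (P3), let $I$ be intersecting and put $A_i=\{a:S_{a,i}\in I\}$. If $i<j$ and both $A_i$ and $A_j$ are nonempty, then $\min A_i\ge\max A_j$. So the sum of $|A_i|-1$ over the nonempty sets $A_i$ is at most $k-1$, that is, $|I|\le|\sigma(I)|+k-1$. We have a $(k,k,k/s)$-package.

Now suppose that $\Hcal$ is a weighted standard family with $\nu(\Hcal)\le k-1$ and $\kappa_w(\Hcal)$ close to $1$. Lay a long, thin copy of $\Hcal$ along each port, with its weights divided by $s$. An intersecting subfamily cannot contain both a segment that uses $L_j$ and a segment from the copy along $L_j$. Each port is therefore granted to the package or to the copy, and in either case it accounts for weight about $1/s$. So $\kappa_w$ stays close to $1$, while the total weight grows by $k$. By (P2), we still have $\nu\le k$. Induction gives total weight $1+2+\dots+k$, and hence $f(k)\ge\binom{k+1}{2}$.

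\section{Families with cubic ratio}\label{sec:cubic}

To gain another factor of order $k$, we replace the package of weight $k$ by one of weight almost $\binom{k+1}{2}$. We first make the composition step precise.

\begin{theorem}[Composition along ports]\label{thm:composition}
Suppose that a $(k,W,\eps)$-package exists. Let $\Hcal$ be a possibly empty weighted standard family with $\nu(\Hcal)\le k-1$ and $\kappa_w(\Hcal)\le c$, where $c\ge1$. Then there is a weighted standard family $\Fcal$ with
\[
  \nu(\Fcal)\le k,\qquad w(\Fcal)\ge W+w(\Hcal),\qquad \kappa_w(\Fcal)\le c+\eps .
\]
\end{theorem}

\begin{proof}
Let $(\Scal,\Pi,\mu)$ be the package and let $N$ be large. For a port $L$ with equation $y=ax+b$, let $\Hcal_L$ be the image of $\Hcal$ under the affine bijection
\[
  (x,y)\longmapsto(Nx,\ aNx+b+y/N),
\]
with all weights multiplied by $\mu(L)$. This map preserves the $y$-axis, so $\Hcal_L$ is standard and has the same disjointness graph as $\Hcal$. A segment on the line $y=px+m$ with $x$-range $[-\ell,r]$, where $\ell,r>0$, is sent to a segment on the line $y=(a+p/N^2)x+b+m/N$ with $x$-range $[-N\ell,Nr]$. As $N\to\infty$, its supporting line tends to $L$ and its $x$-range exhausts $\mathbb R$. By (P0), the following therefore hold for large $N$.
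\begin{enumerate}[label=(\roman*)]
\item A member of $\Scal$ is disjoint from all members of $\Hcal_L$ if it uses $L$, and crosses all of them otherwise.
\item If $L\ne L'$, then every member of $\Hcal_L$ crosses every member of $\Hcal_{L'}$.
\end{enumerate}
Let $\Fcal$ be the union of $\Scal$ and all the families $\Hcal_L$. It is standard, and its weight is $w(\Scal)+w(\Hcal)$.

Consider pairwise disjoint members of $\Fcal$. If all of them belong to $\Scal$, there are at most $k$ by (P1). Otherwise, by (ii), those outside $\Scal$ belong to a single $\Hcal_L$, and there are at most $k-1$ of these. Those in $\Scal$ use $L$ by (i), so there is at most one of them by (P2). Hence $\nu(\Fcal)\le k$.

Finally, let $I\subseteq\Fcal$ be intersecting and put $Y=\sigma(I\cap\Scal)$. By (i), $I$ contains no member of $\Hcal_L$ when $L\in Y$. For every other port, $w(I\cap\Hcal_L)\le c\mu(L)$. Now (P3) gives
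\[
  w(I)\le\mu(Y)+\eps+c\bigl(1-\mu(Y)\bigr)\le c+\eps. \qedhere
\]
\end{proof}

\noindent\textbf{The graph of the package.}
We first describe the package as an abstract graph. Fix $k\ge1$, a rational $\delta\in(0,1)$ and an integer $T\ge1$. Draw independent letters from $\{1,2,3\}$, where $1$ has probability $\delta$ and each of $2$ and $3$ has probability $(1-\delta)/2$. Divide the letters into $k$ consecutive \emph{rounds}, numbered $k,k-1,\dots,1$ in this order. Round $i$ ends as soon as it contains $i$ copies of the letter $1$, or $T$ letters in total. Stop when round $1$ ends, and let $\Lambda$ be the resulting random word.

The possible values of $\Lambda$ are called \emph{leaves}. They have length at most $kT$, and no leaf is a prefix of another. The proper prefixes of leaves, including the empty word, are called \emph{nodes}. We write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix. The word $u$ followed by the letter $c$ is denoted $uc$. For a node $u$, let $\rho(u)\in[k]$ be the number of the round to which the next letter will belong. Note that $\rho(v)\le\rho(u)$ for nodes $u\prec v$.

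Let $G$ be the graph on the nodes in which $u\prec v$ are adjacent exactly when
\begin{equation}\label{eq:edges}
  \bigl(u1\preceq v\ \text{ and }\ \rho(v)=\rho(u)\bigr)
  \qquad\text{or}\qquad
  \bigl(u2\preceq v\ \text{ and }\ \rho(v)<\rho(u)\bigr).
\end{equation}
Two nodes neither of which is a prefix of the other are nonadjacent. For a node $u$ and a leaf $\lambda$, put
\[
  w(u)=\Pr[u1\preceq\Lambda]=\delta\Pr[u\prec\Lambda],
  \qquad
  U(\lambda)=\{u:u3\preceq\lambda\}.
\]
The nodes will become the segments, the leaves will become the ports, and $U(\lambda)$ will be the set of segments that use the port $\lambda$. Thus the letter after $u$ chooses what $u$ avoids: the rest of its own round, the later rounds, or the port.

\begin{proposition}\label{prop:graph}
The graph $G$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every clique has at most $k$ nodes.
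\item For every leaf $\lambda$, the set $U(\lambda)$ is independent.
\item Every independent set $I$ satisfies $w(I)\le\Pr[I\cap U(\Lambda)\ne\emptyset]+4k\delta$.
\item For fixed $k$ and $\delta$, the total weight tends to $\binom{k+1}{2}$ as $T\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A clique has the form $u_1\prec\dots\prec u_q$. Let $i=\rho(u_q)$. If $j<q$ and $\rho(u_j)=i$, then $u_j1\preceq u_q$. Round $i$ has not ended at $u_q$, so at most $i-1$ of its letters in $u_q$ are equal to $1$. Hence there are at most $i-1$ such indices $j$. If $\rho(u_j)>i$, then $u_j2\preceq u_q$, so $u_j$ is not adjacent to any longer prefix of $u_q$ in its own round. Each of the rounds $k,\dots,i+1$ therefore contributes at most one node. Altogether $q\le 1+(i-1)+(k-i)=k$.

(b) If $u\prec v$ both belong to $U(\lambda)$, then $u3\preceq v$, and~\eqref{eq:edges} fails.

(c) Call a letter of $\Lambda$ \emph{marked} if the prefix preceding it belongs to $I$. Then $w(I)$ is the expected number of marked $1$'s. Also, $I$ meets $U(\Lambda)$ exactly when there is a marked $3$. Since $I$ is independent, \eqref{eq:edges} gives two rules.
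\begin{itemize}
\item After a marked $1$, no letter of the same round is marked.
\item After a marked $2$, no letter of a later round is marked.
\end{itemize}
By the first rule, each round has at most one marked $1$. Call a marked $1$ \emph{late} if it is preceded in its round by both a marked $2$ and a marked $3$, and \emph{early} otherwise. By the second rule, $\Lambda$ has at most one late $1$. If it has one, then it also has a marked $3$. So the expected number of late $1$'s is at most $\Pr[I\cap U(\Lambda)\ne\emptyset]$.

To count early $1$'s, fix a round $i$ and a letter $c\in\{2,3\}$. Let $J$ be the set of nodes $u\in I$ with $\rho(u)=i$ such that $u$ contains no marked $1$ and no marked $c$ in round $i$. This depends only on $u$ and $I$. The events $u1\preceq\Lambda$ and $uc\preceq\Lambda$, for $u\in J$, are pairwise disjoint. Indeed, each of them specifies the position and the value of the first marked letter of round $i$ that lies in $\{1,c\}$. Therefore
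\[
  \Bigl(\delta+\frac{1-\delta}{2}\Bigr)\sum_{u\in J}\Pr[u\prec\Lambda]\le1,
  \qquad\text{and so}\qquad
  \sum_{u\in J}\Pr[u1\preceq\Lambda]\le2\delta .
\]
The last sum is the probability that round $i$ has a marked $1$ that is not preceded in that round by a marked $c$. Summing over $i$ and $c$ shows that the expected number of early $1$'s is at most $4k\delta$.

(d) The total weight is the expected number of $1$'s in $\Lambda$. Round $i$ contains exactly $i$ of them, except on an event whose probability is that of seeing fewer than $i$ copies of $1$ among $T$ independent letters. This probability tends to $0$.
\end{proof}

\noindent\textbf{The segments of the package.}
We now represent $G$ in the plane. Put
\[
  \eta=\tfrac12\,3^{-kT},\qquad \gamma=\frac{\eta}{100k},
\]
and attach two numbers to each letter:
\begin{center}
\begin{tabular}{crrr}
\toprule
letter $c$ & $1$ & $2$ & $3$\\
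\midrule
$d(c)$ & $2$ & $-2$ & $1$\\
$e(c)$ & $1$ & $1$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
For a node $u=c_1\cdots c_n$, define
\[
  p(u)=\sum_{j=1}^n d(c_j)\gamma^j,\qquad
  m(u)=\rho(u)+\sum_{j=1}^n e(c_j)3^{-j},\qquad
  \ell(u)=\frac{\eta}{3\gamma^{n+1}},\qquad
  r(u)=\frac32\gamma^{n+1}.
\]
We use the same formula for $p(\lambda)$ when $\lambda$ is a leaf. The node $u$ is represented by the ray
\[
  R_u=\{(x,\ p(u)x+m(u)):x\ge-\ell(u)\},
\]
which will later be cut to a segment.

We record four estimates. Since $\gamma\le1/600$, we have $\sum_{j\ge n+2}2\gamma^j\le\gamma^{n+1}/10$. This gives the first two, in which $u$ and $v$ may be nodes or leaves.
\begin{enumerate}[label=(E\arabic*)]
\item If $u$ has length $n$ and $uc\preceq v$, then $p(v)-p(u)=(d(c)+\xi)\gamma^{n+1}$ with $|\xi|\le1/10$.
\item If neither of $u,v$ is a prefix of the other and their longest common prefix has length $n$, then $|p(u)-p(v)|\ge\gamma^{n+1}/2$.
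\item If $u,v$ are nodes and $uc\preceq v$, then $|m(v)-m(u)|\ge\eta$. Moreover, $m(v)>m(u)$ if and only if $\rho(v)=\rho(u)$ and $c\in\{1,2\}$.
\item For all nodes $u,v$, we have $|m(u)-m(v)|<k$.
\end{enumerate}
For (E3), let $n$ be the length of $u$. Then $m(v)-m(u)$ equals $\rho(v)-\rho(u)$ plus a finite sum of terms $\pm3^{-j}$ with $j>n$, the first of which is $e(c)3^{-(n+1)}$. This sum has the sign of $e(c)$, and its absolute value lies between $\frac12 3^{-(n+1)}\ge\eta$ and $\frac12$. Estimate (E4) holds because $\frac12<m(u)<k+\frac12$. By (E1) and (E2), the function $p$ is injective on nodes and leaves together. It also satisfies $|p|<1$.

\begin{proposition}\label{prop:rays}
For distinct nodes $u$ and $v$, the rays $R_u$ and $R_v$ are disjoint if $u$ and $v$ are adjacent in $G$, and they cross otherwise.
\end{proposition}

\begin{proof}
The supporting lines meet at the abscissa
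\[
  x^*=-\frac{m(v)-m(u)}{p(v)-p(u)}.
\]
Suppose first that neither node is a prefix of the other, so that they are nonadjacent. Let $n$ be the length of their longest common prefix. By (E2) and (E4), $|x^*|<2k/\gamma^{n+1}$. Both nodes have length at least $n+1$, so
\[
  \min\{\ell(u),\ell(v)\}\ge\frac{\eta}{3\gamma^{n+2}}=\frac{100k}{3\gamma^{n+1}}>|x^*|.
\]
Hence the rays cross.

Suppose now that $uc\preceq v$, and let $n$ be the length of $u$. By (E1) and (E3),
\[
  |x^*|\ge\frac{\eta}{2.1\,\gamma^{n+1}}>\ell(u).
\]
Thus the rays cross if $x^*>0$ and are disjoint if $x^*<0$. The second case occurs exactly when $m(v)-m(u)$ and $p(v)-p(u)$ have the same sign. We read off these signs from (E1) and (E3).
\begin{itemize}
\item If $c=1$, then $p(v)>p(u)$, and $m(v)>m(u)$ holds exactly when $\rho(v)=\rho(u)$.
\item If $c=2$, then $p(v)<p(u)$, and $m(v)<m(u)$ holds exactly when $\rho(v)<\rho(u)$.
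\item If $c=3$, then $p(v)>p(u)$ and $m(v)<m(u)$.
\end{itemize}
So the rays are disjoint precisely when~\eqref{eq:edges} holds.
\end{proof}

The right endpoints are still free, and we use them to create the ports. As in Section~\ref{sec:quadratic}, they will lie near a convex curve, and the ports will be close to tangents of this curve.

\begin{proposition}\label{prop:package}
For every $k\ge1$ and $\eps>0$, there is a $\bigl(k,\binom{k+1}{2}-\eps,\eps\bigr)$-package.
\end{proposition}

\begin{proof}
Choose $\delta$ with $4k\delta\le\eps$. By Proposition~\ref{prop:graph}(d), we can then choose $T$ so that $G$ has total weight at least $\binom{k+1}{2}-\eps$. For a node $u$, put
\[
  q(u)=1-p(u)^2+r(u)^2>0 .
\]
For a large number $N$, let $S_u$ be the part of $R_u$ with $x\le N/q(u)$, and give it weight $w(u)$. If $N$ is large enough, all crossings between the rays lie to the left of all the new endpoints. By Proposition~\ref{prop:rays}, the segments $S_u$ then form a standard family with disjointness graph $G$.

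For a leaf $\lambda$, write $t=p(\lambda)$ and take as a port the line
\[
  L_\lambda:\quad(1+t^2)x-2ty=N,
  \qquad\text{with }\mu(L_\lambda)=\Pr[\Lambda=\lambda].
\]
We have $0<|t|<1$, because $p$ is injective and vanishes on the empty word. The slope $(1+t^2)/(2t)$ is an injective function of $t$ in this range. So no port is vertical and no two ports are parallel.

We claim that, for large $N$, the segment $S_u$ uses $L_\lambda$ if $u\in U(\lambda)$ and crosses $L_\lambda$ otherwise. Let
\[
  F(x,y)=\frac{(1+t^2)x-2ty}{N}-1,
\]
so that $L_\lambda$ is the zero set of $F$. The left endpoint of $S_u$ does not depend on $N$, so the value of $F$ there tends to $-1$ as $N\to\infty$. At the right endpoint, the value of $F$ is
\[
  \frac{1+t^2-2tp(u)}{q(u)}-1-\frac{2tm(u)}{N}
  =\frac{(t-p(u))^2-r(u)^2}{q(u)}-\frac{2tm(u)}{N}.
\]
It is therefore enough to show that $|t-p(u)|<r(u)$ when $u\in U(\lambda)$, and that $|t-p(u)|>r(u)$ otherwise. Let $n$ be the length of $u$, and recall that $r(u)=1.5\,\gamma^{n+1}$.
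\begin{itemize}
\item If $u3\preceq\lambda$, then $|t-p(u)|\le1.1\,\gamma^{n+1}$ by (E1).
\item If $u1\preceq\lambda$ or $u2\preceq\lambda$, then $|t-p(u)|\ge1.9\,\gamma^{n+1}$ by (E1).
\item In the remaining case $u$ is not a prefix of $\lambda$, and the leaf $\lambda$ is not a prefix of the node $u$. Their longest common prefix has length at most $n-1$, so $|t-p(u)|\ge\gamma^n/2>r(u)$ by (E2).
\end{itemize}
There are finitely many pairs $(u,\lambda)$, so one value of $N$ works for all of them. This proves the claim. It also shows that $F$ is nonzero at every endpoint, which completes (P0). Given the claim, properties (P1), (P2) and (P3) are parts (a), (b) and (c) of Proposition~\ref{prop:graph}.
\end{proof}

It remains to compose these packages for $j=1,\dots,k$.

\mainTheorem*

\begin{proof}
Fix a small $\eps'>0$ and let $\Fcal_0$ be the empty family. For $j=1,\dots,k$, apply Theorem~\ref{thm:composition} to a $\bigl(j,\binom{j+1}{2}-\eps',\eps'\bigr)$-package and to $\Hcal=\Fcal_{j-1}$, with $c=1+(j-1)\eps'$. Call the resulting family $\Fcal_j$. By induction, $\Fcal_k$ is standard and satisfies
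\[
  \nu(\Fcal_k)\le k,\qquad
  \kappa_w(\Fcal_k)\le1+k\eps',\qquad
  w(\Fcal_k)\ge\sum_{j=1}^k\binom{j+1}{2}-k\eps'=\binom{k+2}{3}-k\eps'.
\]
For sufficiently small $\eps'$, Lemma~\ref{lem:unweight} turns $\Fcal_k$ into the required family $\Scal$. Finally, $\theta(\Scal)$ is an integer that is at least $|\Scal|/\kappa(\Scal)$. Taking $\eps<1$ gives $f(k)\ge\binom{k+2}{3}$.
\end{proof}

\section{Grounded segments and rays}\label{sec:grounded}

The graph $G$ was represented before the right endpoints were chosen. Hence a single package, with its ports discarded, settles the grounded case. The matching upper bound is due to Pach and Tomon~\cite{PachTomon}, and we include its short proof for completeness.

\groundedTheorem*

\begin{proof}
We begin with the lower bounds. By Proposition~\ref{prop:graph}, the graph $G$ has clique number at most $k$, and its independent sets have weight at most $1+4k\delta$. Its total weight can be made arbitrarily close to $\binom{k+1}{2}$. The rays $R_u$ have distinct slopes. Cut all of them at one vertical line $x=N$, with $N>0$, that lies strictly to the right of every intersection point of their supporting lines. By Proposition~\ref{prop:rays}, this gives a standard family with disjointness graph $G$.

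Take $\delta$ small and $T$ large, and apply Lemma~\ref{lem:unweight}. For any given $\eps>0$, we obtain a family $\Scal$ with $\nu(\Scal)\le k$ and $|\Scal|/\kappa(\Scal)\ge\binom{k+1}{2}-\eps$, all of whose right endpoints lie on $x=N$. For $\eps<1$, it has $\theta(\Scal)\ge\binom{k+1}{2}$. The reflection $(x,y)\mapsto(N-x,y)$ makes this family grounded. If the perturbation in Lemma~\ref{lem:unweight} is small enough, the supporting lines of $\Scal$ still meet only to the left of $x=N$. Extending the members of $\Scal$ to the right therefore gives rays with the same disjointness graph.

For the upper bound, let $\Scal$ be a family of grounded segments with $\nu(\Scal)\le k$. The \emph{width} of a segment is the length of its $x$-range. Write $S<S'$ if $S$ lies strictly below $S'$ throughout their common $x$-range. Two segments are disjoint exactly when $S<S'$ or $S'<S$, and this relation is acyclic, as one sees on the $y$-axis. If $S<S'<S''$ and $S'$ is at least as wide as one of the other two, then $S<S''$. It follows, by induction on the difference of the indices, that a sequence $S_1<\dots<S_q$ whose widths are first nondecreasing and then nonincreasing consists of pairwise disjoint segments.

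Let $a(S)$ be the largest length of a sequence $S_1<\dots<S_a=S$ with nondecreasing widths. Let $b(S)$ be the largest length of a sequence $S=S_1<\dots<S_b$ with nonincreasing widths. Joining the two sequences at $S$ gives $a(S)+b(S)-1\le k$, so the pair $(a(S),b(S))$ takes at most $\binom{k+1}{2}$ values. Suppose that $S<S'$. If $S'$ is at least as wide as $S$, then $a(S')>a(S)$, and otherwise $b(S)>b(S')$. Segments with the same pair therefore intersect, and $|\Scal|/\kappa(\Scal)\le\theta(\Scal)\le\binom{k+1}{2}$.

Given a finite family of rays, rotate the plane so that none is vertical. Split the rays into those pointing left and those pointing right. Cutting either class at a distant vertical line preserves its disjointness graph and gives, up to an isometry, a grounded family. Hence $\theta\le2\binom{k+1}{2}=k(k+1)$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

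Packages with ports determine the largest chromatic number of a disjointness graph of grounded segments with given clique number. For arbitrary segments they give $\binom{k+2}{3}\le f(k)\le k^4$. We end with three questions.
\begin{itemize}
\item Does $f(k)$ have order $k^3$, order $k^4$, or something in between? Is the order the same for convex sets?
\item Can a package with $\nu\le k$ and arbitrarily small error have weight much larger than $k^2$? By Theorem~\ref{thm:composition}, weight $\Omega(k^3)$ would give $f(k)=\Theta(k^4)$. Our package already uses both endpoints of every segment, so this seems to require a new idea.
\item Can the ratio $|\Scal|/\kappa(\Scal)=\Omega(k^3)$ be attained with a number of segments that is polynomial in $k$? A polynomial of small enough degree would improve Kyn\v{c}l's Ramsey bound.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGRR}
D.~Ajwani, R.~Gajjala, R.~Raman and S.~Ray.
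Counterexamples to Wegner's conjecture for rectangles.
arXiv:2606.17854, 2026.

\bibitem{Survey}
B.~Bosek, S.~Felsner, K.~Kloch, T.~Krawczyk, G.~Matecki and P.~Micek.
On-line chain partitions of orders: a survey.
\emph{Order}, 29:49--73, 2012.

\bibitem{KPT}
G.~K\'arolyi, J.~Pach and G.~T\'oth.
Ramsey-type results for geometric graphs, I.
\emph{Discrete \& Computational Geometry}, 18:247--255, 1997.

\bibitem{KW}
T.~Krawczyk and B.~Walczak.
On-line approach to off-line coloring problems on graphs with geometric representations.
\emph{Combinatorica}, 37:1139--1179, 2017.

\bibitem{Kyncl}
J.~Kyn\v{c}l.
Ramsey-type constructions for arrangements of segments.
\emph{European Journal of Combinatorics}, 33:336--339, 2012.

\bibitem{LMPT}
D.~Larman, J.~Matou\v{s}ek, J.~Pach and J.~T\"or\H{o}csik.
A Ramsey-type result for convex sets.
\emph{Bulletin of the London Mathematical Society}, 26:132--136, 1994.

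\bibitem{PTT}
J.~Pach, G.~Tardos and G.~T\'oth.
Disjointness graphs of segments in $\mathbb R^2$ and $\mathbb R^3$.
\emph{Combinatorics, Probability and Computing}, 30:498--512, 2021.

\bibitem{PachTomon}
J.~Pach and I.~Tomon.
On the chromatic number of disjointness graphs of curves.
\emph{Journal of Combinatorial Theory, Series B}, 144:167--190, 2020.

\bibitem{Pawlik}
A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T.~Trotter and B.~Walczak.
Triangle-free intersection graphs of line segments with large chromatic number.
\emph{Journal of Combinatorial Theory, Series B}, 105:6--10, 2014.

\bibitem{Walczak}
B.~Walczak.
Triangle-free geometric intersection graphs with no large independent sets.
\emph{Discrete \& Computational Geometry}, 53:221--225, 2015.

\end{thebibliography}

\end{document}
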